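\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Ob}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\cD}{\overline{\mathcal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cone}{cone}

\title{Unlabeled Multi-Robot Motion Planning\\ with Exact Separation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $m$ interchangeable unit-disc robots in a simple polygon with $n$ edges, where every component of the free space holds as many starts as targets. Suppose that any two starts, and any two targets, are at least $\mu$ apart, and that every start is at least $\beta$ away from every target. Banyassady et al.\ (SoCG 2022) state that $\mu=4$ and $\beta=3$ guarantee a solution. We show that this is false, already for two robots in a $20$-gon with connected free space, and we determine the correct bounds. A solution is guaranteed if and only if either $\mu\ge4$ and $\beta\ge\sqrt{10}$, or $\mu\ge2\sqrt5$ and $\beta\ge3$.

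Throughout this range there is a plan in which every robot moves only once, and a plan with at most $2m$ moves can be computed in $O(n\log n+mn+m^2)$ time. If the free space is connected and $\mu\ge8/\sqrt3$, the same holds with no separation between starts and targets.
\end{abstract}

\section{Introduction}

Fleets of identical robots carry goods through warehouses and factories, and they need motions that avoid both the walls and each other. Often any robot may serve any destination. This is the \emph{unlabeled} multi-robot motion-planning problem: given $m$ start positions and $m$ target positions, move the robots so that all targets become occupied.

The problem is hard in general, but for unit discs in a simple polygon enough spacing between the given positions guarantees a solution. There are two kinds of spacing. The \emph{monochromatic} separation $\mu$ bounds from below the distance between two starts or two targets, and the \emph{bichromatic} separation $\beta$ bounds the distance between a start and a target. In this paper we find all pairs $(\mu,\beta)$ for which the guarantee holds.

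\subparagraph{Related work.}
Amid polygonal obstacles, the unlabeled problem is PSPACE-hard for unit squares~\cite{SH} and for unit discs~\cite{ABB}. Turpin et al.~\cite{TMMK} solve it under a clearance assumption around the starts and targets, by deriving an order of the robots from a lexicographic bottleneck assignment. Solovey et al.~\cite{SYZH} compute nearly shortest plans when the given positions are $4$ apart and $\sqrt5$ away from the obstacles. Farhana, Filtser and Goldshtein~\cite{FFG} recently improved the trade-off between these two distances.

In a simple polygon, no extra distance from the obstacles is needed. Adler et al.~\cite{ABHS} proved that $\mu=\beta=4$ suffices, and gave an $O(n\log n+mn+m^2)$-time algorithm. Banyassady et al.~\cite{BBB} distinguished $\mu$ from $\beta$ and showed that $\mu\ge4$ and $\beta\ge3$ are necessary. Their main theorem states that these bounds are also sufficient, and a second theorem states that $\mu=4$ and $\beta=0$ suffice when the free space is connected. These are the bounds quoted for simple polygons in~\cite{FFG}.

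\subparagraph{Contributions.}
Section~\ref{sec:lower} gives a counterexample to both sufficiency theorems of~\cite{BBB}. This leaves $\mu=\beta=4$ as the best earlier guarantee that we know of. Our main result, Theorem~\ref{thm:main}, is that a solution is guaranteed exactly when
\begin{equation}\label{eq:main}
(\mu\ge4\ \text{ and }\ \beta\ge\sqrt{10})\qquad\text{or}\qquad(\mu\ge2\sqrt5\ \text{ and }\ \beta\ge3).
\end{equation}
Here $\sqrt{10}\approx3.162$ and $2\sqrt5\approx4.472$. Under~\eqref{eq:main} we compute a plan with at most $2m$ moves within the time bound of~\cite{ABHS,BBB}, whose plans use $O(m^2)$ moves. In polynomial time we also find a plan with the optimal number of $m$ moves.

Section~\ref{sec:single} treats one component of the free space. We show that the only possible obstruction is a cycle of positions in which each one shuts in the previous one, and that~\eqref{eq:main} excludes such cycles. So does $\mu\ge8/\sqrt3\approx4.619$, for any $\beta$. Section~\ref{sec:multi} treats several components. No proof below relies on a result of~\cite{BBB}.

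\section{Definitions and notation}

We mostly use the notation of~\cite{BBB}. The workspace $\W$ is a closed simple polygon with $n$ edges. The obstacle space $\Ob$ is the closure of its complement; it is connected and unbounded. We write $\D_r(x)$ and $\cD_r(x)$ for the open and the closed disc of radius $r$ about $x$, and $\Delta(x,p)$ for the closed disc with diameter $xp$. The \emph{free space} is $\F=\{x:\D_1(x)\cap\Ob=\emptyset\}$. Robots at $x$ and $y$ collide if $y$ lies in the \emph{aura} $\D_2(x)$.

\subparagraph{The motion-planning problem.}
An instance consists of $\W$ and sets $S,T\subset\F$ of $m$ starts and $m$ targets. We call these \emph{terminals}, of two \emph{colors}. A start and a target at the same point count as different terminals. The instance is \emph{balanced} if each component of $\F$ contains equally many starts and targets. It is \emph{$(\mu,\beta)$-separated} if terminals of the same color are at least $\mu$ apart and terminals of different colors are at least $\beta$ apart.

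A solution is a continuous collision-free motion in $\F$ from $S$ to $T$, in which robots may move simultaneously. In a \emph{move}, one robot follows a path while the others rest. A plan is \emph{monotone} if it consists of one move per robot. Running times refer to the real RAM.

\subparagraph{Basic properties.}
A \emph{door} is a chord of $\W$ of length less than $2$. It cuts $\W$ in two and contains no free point. We use three elementary facts.
\begin{itemize}
\item[(P1)] If $x,p\in\F$ and $|xp|\le2$, then $xp$ lies in the interior of $\W$. Indeed, $\D_1(x)\cup\D_1(p)$ covers $xp$ except possibly for a point of tangency, where no corner of a polygon fits.
\item[(P2)] Suppose $xp$ meets an open disc that contains neither $x$ nor $p$. Then a smallest closed cap that $xp$ cuts from the disc lies in $\Delta(x,p)$, because it lies in the disc that has its chord as a diameter.
\item[(P3)] Each component of $\F$ has a connected complement~\cite[Lemma~1]{ABHS}.
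\end{itemize}
The next lemma and its corollary refine~\cite[Lemma~2]{ABHS}. Two segments \emph{cross} if they meet transversally at a point interior to both.

\begin{lemma}\label{lem:dich}
Consider points $x\ne p$ and a family of open discs of radius at most $2$, none containing $x$ or $p$ and none centered on $xp$. Then some path from $x$ to $p$ in $\Delta(x,p)$ avoids all the discs, or there are two intersecting discs such that the segment between their centers crosses $xp$.
\end{lemma}
\begin{proof}
Put $xp$ on the horizontal axis, and consider the vertical strip that it spans. Discs centered on the axis miss the strip. Call the others lower or upper according to their centers.

Suppose a point $z$ of the strip lies in a lower disc with center $A$ and in an upper disc with center $B$. Say $z$ is not below the axis. Then the lower disc meets the axis in a chord contained in $xp$, and $Az$ meets this chord. The triangle $AzB$ is covered by the two discs, so it contains neither $x$ nor $p$. Hence $AB$ crosses $xp$.

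Otherwise, for $\xi\in xp$ let $f(\xi)\ge0$ be the height to which the lower discs rise above $\xi$, and let $g(\xi)\ge0$ be the depth to which the upper discs reach below $\xi$. These are suprema of equicontinuous families, so they are continuous. They vanish at $x$ and $p$, and $fg=0$. The graph of $f-g$ avoids all the discs, since the discs are open and no lower disc meets an upper disc in the strip. By (P2) the graph lies in $\Delta(x,p)$.
\end{proof}

\begin{corollary}\label{cor:disc}
If $x,p$ lie in the same component $F$ of $\F$ and $|xp|\le2$, then they are joined by a path in $F\cap\Delta(x,p)$.
\end{corollary}
\begin{proof}
By (P1), Lemma~\ref{lem:dich} applies to the discs $\D_1(A)$ with $A\in\Ob$. In its second outcome, the segment between the centers would contain a door that separates $x$ from $p$.
\end{proof}

\section{Necessary separation bounds}\label{sec:lower}

We begin with the new obstruction. It is a pinwheel with four arms, in which a robot anywhere in one arm closes the entrance of a neighboring arm; see Figure~\ref{fig:pin}.

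\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \ang/\col in {0/green,90/violet,180/green,270/violet}{
\begin{scope}[rotate=\ang]
\fill[\col!25] (1.976,-.780) circle (1);
\fill[gray!50] (0,0)--(1,0) arc (90:180:1)--cycle;
\draw[gray,very thick] (1,0) arc (90:12.68:1);
\draw[thick] (1,-1)--(1.220,-1.976)--(3.171,-1.537)--(2.857,-.143)--(2,1)--(1,1);
\fill (1,0) circle (.05);
\fill (1.976,-.780) circle (.05);
\end{scope}}
\node at (2.2,-1.1) {$q_0$}; \node at (1.1,2.2) {$q_1$};
\node at (-2.2,1.1) {$q_2$}; \node at (-1.1,-2.2) {$q_3$};
\node at (1,.3) {$g_0$}; \node at (-.3,1) {$g_1$};
\node at (-1,-.3) {$g_2$}; \node at (.35,-1) {$g_3$};
\draw[dashed] (1.976,-.780) circle (2);
\end{tikzpicture}
\caption{An unsolvable $(4,3)$-separated instance with starts $q_0,q_2$ and targets $q_1,q_3$. The aura of $q_0$ (dashed) contains the gate $g_3$.}
\label{fig:pin}
\end{figure}

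\begin{lemma}\label{lem:pin}
If $\mu<2\sqrt5$ and $\beta<\sqrt{10}$, then there is an unsolvable $(\mu,\beta)$-separated instance with two robots and connected free space.
\end{lemma}
\begin{proof}
\emph{The polygon.} Choose angles $0=\theta_0<\dots<\theta_N=\varphi<90^\circ$. Put $\nu(\theta)=(\sin\theta,\cos\theta)$ and $r=(\cos\varphi,-\sin\varphi)$, and define the convex polygons
\begin{align*}
K&=\{z: z_1\ge0,\ \ip z{\nu(\varphi)}\ge0,\ \ip zr\le1,\ \ip z{\nu(\theta_j)}\le2\text{ for all }j\},\\
K'&=\{z: z_1\ge0,\ \ip zr\le0,\ \ip z{\nu(\theta_j)}\le1\text{ for all }j\}.
\end{align*}
Let
\[
K_0=(1,-1)+K,\quad L_0=(1,-1)+(K'\setminus\D_1(0)),\quad g_0=(1,0),\quad q_0=(1,-1)+\nu(\varphi).
\]
Obtain $K_i,L_i,g_i,q_i$ by rotating these through $i\cdot90^\circ$ counterclockwise about the origin, with indices modulo $4$. Let $\W$ be the union of the square $Q=[-1,1]^2$ and the four \emph{arms} $K_i$. Each arm is attached along one side of $Q$, whose midpoint is the \emph{gate} $g_i$. The arm $K_0$ lies in $\{z_1\ge1,\ z_2\le1\}$ and meets the line $z_1=1$ only in that side. Hence different arms meet only in corners of $Q$, and $\W$ is a simple polygon.

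\emph{The free space.} Let $Z$ be $Q$ minus the open unit discs about its corners. We claim that $\F=Z\cup L_0\cup\dots\cup L_3$.

A free point of $Q$ clearly lies in $Z$. If $z\in K_0$ is free, then $z+r$ and all $z+\nu(\theta_j)$ lie in $K_0$, because none of these unit vectors points to the left. Thus $z\in L_0$. Conversely, a point of $L_i$ has distance at least $1$ from every edge of $K_i$ except the side of $Q$. Its unit disc crosses that side in at most a cap. By (P2) the cap lies in the inner half of $\cD_1(g_i)$, and so in $Q$. Thus $L_i$ is free, and so is $g_i\in L_i$. Finally, the unit disc about a point of $Z$ leaves $Q$ only in caps that lie in the discs $\cD_1(g_i)$. This proves the claim.

The set $Z$ is connected, and so is $L_i$, which retracts radially to a circular arc. They meet exactly in $g_i$, so $\F$ is connected. Moreover, $Z\subseteq\{|z_1|+|z_2|\le1\}$. Hence \emph{two robots can both be in $Z$ only if they are at opposite gates}.

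As the angles $\theta_j$ become dense in $[0,\varphi]$, the polygon $K'$ tends to a sector of the unit disc. All points of this sector are within $\sqrt{2+2\sin\varphi}<2$ of $(-1,0)$ and within $\sqrt2$ of $(0,1)$. We can therefore choose the angles so that
\begin{equation}\label{eq:lock}
L_i\subset\D_2(g_i)\cap\D_2(g_{i-1})\qquad\text{for all }i.
\end{equation}

\emph{The invariant.} Let $S=\{q_0,q_2\}$ and $T=\{q_1,q_3\}$. Let $X$ be the set of collision-free configurations $\{a,b\}$ such that
\[
a\in L_0,\ b\in Z\cup L_1\cup L_2\qquad\text{or}\qquad a\in L_2,\ b\in Z\cup L_3\cup L_0 .
\]
The set $X$ is closed, contains $S$, and does not contain $T$. We show that it is also open among the collision-free configurations, so that no motion leaves it.

By symmetry, consider the first alternative. By~\eqref{eq:lock}, $b\notin\{g_0,g_3\}$, so all free points close to $b$ lie in $Z\cup L_1\cup L_2$. If $a\ne g_0$, then all free points close to $a$ lie in $L_0$, and we are done. If $a=g_0$, then $b\notin L_1$ by~\eqref{eq:lock}, and $b\in Z$ forces $b=g_2$. So $b\in L_2$. A nearby configuration has $a'\in L_0\cup Z$ and $b'\in L_2\cup Z$. It belongs to $X$ unless both points lie in $Z$ away from the gates, and in that case the robots collide.

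As $\varphi\to90^\circ$ we have $q_0\to(2,-1)$. The monochromatic distances then tend to $2\sqrt5$ and the bichromatic distances tend to $\sqrt{10}$.
\end{proof}

\subparagraph{An explicit counterexample.}
Take $N=2$, $\nu(\theta_1)=(\frac45,\frac35)$ and $\nu(\theta_2)=(\frac{40}{41},\frac9{41})$. The vertices of $K'$ are
$(0,0)$, $(0,1)$, $(\frac12,1)$, $(\frac{13}{14},\frac37)$ and $(\frac{40}{41},\frac9{41})$.
Their squared distances from $(-1,0)$ are $1$, $2$, $\frac{13}4$, $\frac{765}{196}$ and $\frac{162}{41}$, all less than $4$. They also lie in $\D_2((0,1))$, so~\eqref{eq:lock} holds. The workspace is the $20$-gon with vertices
\[
(1,-1),\quad(\tfrac{50}{41},-\tfrac{81}{41}),\quad(\tfrac{130}{41},-\tfrac{63}{41}),\quad(\tfrac{20}7,-\tfrac17),\quad(2,1)
\]
and their rotations. The starts are $\pm(\frac{81}{41},-\frac{32}{41})$ and the targets are $\pm(\frac{32}{41},\frac{81}{41})$. The squared separations are $\frac{740}{41}>16$ and $\frac{370}{41}>9$.

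This contradicts both sufficiency theorems of~\cite{BBB}. The step that fails is case~(iii) in the construction of guaranteed edges in that paper. It asserts that if every way out from a start meets the aura of a certain target, then some path joins the two and avoids all other auras. Here every way out from $q_0$ meets the aura of $q_1$, yet every path to $q_1$ passes through $g_1\in\D_2(q_2)$.

\medskip
The other two lower bounds are due to Banyassady et al.~\cite{BBB}. We need each of them with the other parameter arbitrarily large, so we give versions of their constructions with long corridors.

\begin{lemma}\label{lem:old}
If $\mu<4$ or $\beta<3$, then there is an unsolvable balanced $(\mu,\beta)$-separated instance with two robots.
\end{lemma}
\begin{proof}
Every compact subset of a simply connected open set $\Omega$ lies in a simple polygon contained in $\Omega$. So it suffices to give an unsolvable instance in such a set $\Omega$, in which each robot has a path of clearance greater than $1$ to a target of its own. In both cases we choose a small $\delta>0$, then $\rho$, and then $w>1$ close enough to $1$.

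\emph{The case $\mu<4$.} Let $1+2\cos(\delta/2)<\rho<3$. Let $\Omega$ be the union of $\D_\rho(0)$ and the corridor $\{|z_1|<w,\ z_2<0\}$, minus the two rays $\{|z_1|=w,\ z_2\le0\}$. The starts are $(\pm w(1+\cos\delta),w\sin\delta)$, so their distance is as close to $4$ as we wish. Each robot can follow the upper half of the circle of radius $w$ about $(\pm w,0)$ to the origin and then descend. Put the targets far down the corridor and far apart.

Free points outside the corridor have norm at most $\rho-1$. When a robot first reaches the mouth of the corridor, its norm is at most $w-1$. The robots are then at distance at most $\rho+w-2<2$.

\emph{The case $\beta<3$.} Let $1+\sqrt{5+4\cos\delta}<\rho<4$. Let $A,B$ be the points on the upper half of the circle $|z|=2w$ with first coordinates $\mp(2-w)$. Then $|AB|<2$. Take the union of $\D_\rho(0)\cap\{z_2>0\}$ and $\{|z_1|<2w,\ z_2\le0\}$. Obtain $\Omega$ by removing the ray $\{z_1=0,\ z_2\le0\}$ and the two arcs of $|z|=2w$ that descend from $A$ and $B$ to the horizontal axis.

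The first robot's path ascends the line $z_1=-w$, rounds the origin at distance $w$, and descends the line $z_1=w$. Its ends are at large and very different depths. The second robot's path passes over $A$ and $B$ along the circles of radius $w$ about them. Its ends are an angle $\delta$ short of $\frac32A$ and $\frac32B$, so their distance is as close to $3$ as we wish.

Neither robot can cross $AB$. The second one therefore stays in the upper half-plane while the first goes around the origin. At some moment they lie on a common ray from the origin. Both then have norm in $[1,\rho-1]$, so they collide.
\end{proof}

\section{A single free space component}\label{sec:single}

In this section $\mu\ge4$, and all terminals lie in one component $F$ of $\F$.

\subsection{Preliminaries}

For a terminal $x$ let $U_x=F\cap\cD_2(x)$. This set is path-connected by Corollary~\ref{cor:disc}, and it misses the auras of the other terminals of the same color. A \emph{pair} consists of two terminals of different colors. A pair $\{x,u\}$ is \emph{near} if $U_x\cap U_u\ne\emptyset$, and \emph{far} otherwise. By a packing argument, each terminal is in $O(1)$ near pairs.

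\subparagraph{Guards.}
Let $\{x,u\}$ be near, and let $v\ne u$ have the color of $u$. We say that $v$ \emph{guards} $(x,u)$ if every path in $U_x$ from $x$ to $U_u$ meets $\D_2(v)$. In that case $\{x,v\}$ is near. Also $|xu|>2$, since otherwise $x\in U_u$ and the constant path avoids $\D_2(v)$.

A \emph{guard cycle} is a cyclic sequence of terminals $q_0,\dots,q_{k-1}$ such that the pairs $\{q_{i-1},q_i\}$ are distinct and $q_{i+1}$ guards $(q_i,q_{i-1})$ for every $i$. Terminals may repeat. Colors alternate, so $k$ is even and $k\ge4$. The terminals of the pinwheel form a guard cycle.

\begin{lemma}\label{lem:order}
Suppose there is no guard cycle. Then there are a linear order $\prec$ on the pairs, with the near pairs first, and a path $\gamma_{xu}\subset F$ joining each pair $\{x,u\}$, such that:
\begin{itemize}
\item[(i)] if $\gamma_{xu}$ meets the aura of a terminal $v\neq u$ of the color of $u$, then $\{x,v\}\prec\{x,u\}$, and likewise with $x$ and $u$ exchanged;
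\item[(ii)] if $\{x,u\}$ is near, then $\gamma_{xu}\subset U_x\cup U_u$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Paths for near pairs.} Let $Y=U_x\cup U_u$. Its complement is connected by (P3), so $H_1(Y)=0$. Suppose $Y=Y_1\cup Y_2$ for compact semialgebraic sets $Y_1,Y_2$. By the Mayer--Vietoris sequence, $H_0(Y_1\cap Y_2)\to H_0(Y_1)\oplus H_0(Y_2)$ is injective. Thus two points that are connected in $Y_1$ and in $Y_2$ are connected in $Y_1\cap Y_2$.

The sets $Y\cap\D_2(v)$ for terminals $v\ne x,u$ are pairwise disjoint. Indeed, auras of one color are disjoint, those of the color of $x$ miss $U_x$, and those of the color of $u$ miss $U_u$. If $v$ guards neither $(x,u)$ nor $(u,x)$, then $x$ and $u$ are connected in $Y\setminus\D_2(v)$. Remove these auras one at a time, applying the previous paragraph at each step. We obtain a path $\gamma_{xu}\subset Y$ that meets only the auras of $x$, $u$ and guards.

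\emph{The order of near pairs.} Draw an arc $\{x,u\}\to\{x,v\}$ with \emph{pivot} $x$ whenever $v$ guards $(x,u)$. Suppose $v$ guards $(x,u)$ and $w$ guards $(x,v)$. Take any path in $U_x$ from $x$ to $U_u$, and stop it at its first point in $U_u$. It misses $\D_2(u)$. It meets $\D_2(v)$, so it reaches $U_v$ and meets $\D_2(w)$. Therefore $w\ne u$, and $w$ guards $(x,u)$.

It follows that consecutive arcs of a shortest directed cycle have different pivots. These pivots would form a guard cycle. So the digraph is acyclic, and we order the near pairs so that all arcs point downward.

\emph{Far pairs.} Let $\lambda(x,u)$ be the length of a shortest path in $F$ from $U_x$ to $U_u$. It is zero exactly for near pairs. Order the far pairs by increasing $\lambda$. Obtain $\gamma_{xu}$ by extending such a shortest path to $x$ inside $U_x$ and to $u$ inside $U_u$. An aura $\D_2(v)$ as in~(i) misses $U_u$. If $\gamma_{xu}$ meets it, then $\lambda(x,v)<\lambda(x,u)$, as required.
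\end{proof}

A guard closes a passage between itself and an obstacle, in the following sense.

\begin{lemma}\label{lem:barrier}
Let $u,x,v$ be consecutive terminals of a guard cycle, and let $p\in U_x\cap U_u$. There is a point $A\in\Ob$ such that $|Av|<3$ and $Av$ crosses $xp$. The segment $Av$ contains a point $y\in U_x\cap U_v\cap\Delta(x,p)$.
\end{lemma}
\begin{proof}
We have $|xv|>2$ and $|pv|\ge2$. Apply Lemma~\ref{lem:dich} to $\D_2(v)$ and the unit discs centered in $\Ob$. The first outcome is impossible because $v$ is a guard. In the second outcome the centers cannot both lie in $\Ob$, since no door separates $x$ from $p$. This gives $A$.

Let $\gamma$ join $x$ to $p$ in $F\cap\Delta(x,p)$. Together with $px$ it forms a closed curve that lies in $\Delta(x,p)$ and in the interior of $\W$. This curve has winding number zero about both $v$ and $A$. Since $Av$ crosses $xp$ once, it must also meet $\gamma$, say at $y$. As $|Ay|\ge1$, we have $|yv|<2$.
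\end{proof}

\subsection{Excluding guard cycles}

We first give a bound that does not involve $\beta$.

\begin{lemma}\label{lem:nobeta}
If $\mu\ge8/\sqrt3$, then there is no guard cycle.
\end{lemma}
\begin{proof}
Given a guard cycle, let $b_i$ be the distance from $q_{i-1}$ to $U_{q_{i-1}}\cap U_{q_i}$. Choose $i$ with $b_i\le b_{i+1}$, and write $u,x,v$ for $q_{i-1},q_i,q_{i+1}$. Let $p\in U_x\cap U_u$ satisfy $|up|=b_i$, and take $A,y$ from Lemma~\ref{lem:barrier}. Then $|xy|\ge b_{i+1}\ge b_i$. Since $y\in\Delta(x,p)$, we get $|py|^2\le4-b_i^2$.

Put $a=|Ay|\ge1$ and $r=|yv|<3-a$. Stewart's theorem gives $a|pv|^2+r|pA|^2=(a+r)(|py|^2+ar)$. Using $|pA|\ge1$, we obtain
\[
|pv|^2\le\frac{a+r}a|py|^2+r\Bigl(a+r-\frac1a\Bigr)<3|py|^2+(3-a)\Bigl(3-\frac1a\Bigr)\le3|py|^2+4 .
\]
Hence $|uv|<b_i+\sqrt{16-3b_i^2}\le8/\sqrt3$ by the Cauchy--Schwarz inequality, a contradiction.
\end{proof}

For the rest of this subsection assume $\beta\ge3$. For a pair $\{x,w\}$ with $|xw|\le4$, let $\Lambda(x,w)=\cD_2(x)\cap\cD_2(w)$. Let $\cone(x,w)$ be the set of rays from $x$ that meet this lens. The cone is convex, with axis $xw$ and half-angle at most $\arcsin\frac23<42^\circ$.
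\begin{itemize}
\item[(G1)] No point lies in three closed auras. Two of the terminals would have the same color, so the point would be their midpoint. The third terminal would then be within $2\sqrt2<3$ of one of them.
\item[(G2)] For $z\in\Lambda(x,w)$ we have $\angle xzw>90^\circ$, because $|xw|^2>8$. So a ray from $x$ that enters the lens stays in it up to distance $2$ from $x$.
\item[(G3)] By (G1) and (G2), different cones at $x$ have no ray in common.
\end{itemize}

\begin{lemma}\label{lem:cones}
Let $p\in\Lambda(x,u)$, and let $v$ be a terminal of the color of $u$ whose aura meets $\Delta(x,p)$. Then the angle $pxv$ contains no ray of any $\cone(x,w)$ with $w\ne u,v$.
\end{lemma}
\begin{proof}
Otherwise, by (G3), the angle contains that whole cone, and hence $w$. Put $\psi=\angle pxv$ and $d=|xv|\in[3,4]$. The terminals $u,v,w$ are within distance $4$ of $x$, and $|uw|,|vw|\ge4$. The law of cosines gives $\angle uxw\ge60^\circ$ and $\cos\angle wxv\le d/8$. As $\angle pxu<42^\circ$,
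\[
\psi=\angle pxw+\angle wxv>18^\circ+\arccos(d/8).
\]
Let $c$ be the point of the ray $xp$ at distance $1$ from $x$. Then $\Delta(x,p)\subseteq\cD_1(c)$, so $|cv|<3$. This means that $\cos\psi>(d^2-8)/(2d)$. For $d\le3.1$ the two bounds give $\psi>85^\circ$ and $\psi<81^\circ$. For $d\ge3.1$ they give $\psi>78^\circ$ and $\psi<75^\circ$. Both cases are impossible.
\end{proof}

The next lemma is the main geometric step. It shows that a guard cycle runs once around a face of a plane graph, and that long pairs force it to turn sharply.

\begin{lemma}\label{lem:angles}
For a guard cycle $q_0,\dots,q_{k-1}$, put $d_i=|q_iq_{i+1}|\in[3,4]$ and $\alpha_i=\arcsin\frac{d_i^2-10}6$. Then
\[
\sum_{i}\alpha_i<(4-k)\cdot90^\circ .
\]
\end{lemma}
\begin{proof}
Choose $p_i\in U_{q_{i-1}}\cap U_{q_i}$ to minimize $\tau_i=\angle p_iq_iq_{i-1}$. The points $p_i$ are distinct by (G1). Let $\Pi$ be the graph whose edges are the segments $q_{i-1}p_i$ and $q_ip_i$.

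\emph{Step 1: $\Pi$ is a plane graph.} Consider different edges $xp$ and $x'p'$, where $x,x'$ are terminals. If $x=x'$, they meet only at $x$, by (G3). If $x\ne x'$ have the same color, a common point must be $p=p'$, which violates (G1). If the colors differ and the edges meet, then $p,p'\in\Lambda(x,x')$ by (G2). By (G1) both edges then belong to the pair $\{x,x'\}$, and by (G2) they meet only at $p=p'$.

The graph $\Pi$ is traversed by a closed walk with no repeated edge. It is therefore connected, and every edge has different faces on its two sides. By (P1), $\Ob$ lies in the unbounded face.

\emph{Step 2: a local inequality.} Fix $i$, and write $u,x,v,p$ for $q_{i-1},q_i,q_{i+1},p_i$. Take $A,y$ from Lemma~\ref{lem:barrier}, and let $o$ be the crossing of $Av$ and $xp$. By (G1) and (G2), $|ov|>2$, so $|Ao|<1$. Let $e$ be the unit vector from $A$ toward $v$, and put $y'=A+e$. The point $y'$ lies between $o$ and $y$, so
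\[
y'\in\Delta(x,p)\cap\D_2(v).
\]
Let $\omega_i=\angle pov$ be the angle between $p-x$ and $e$. Put $a=|xy'|$, $b=|py'|$, $\ell=|xp|\le2$ and $h=\ip{y'-x}e$. The conditions $|Ax|\ge1$, $|Ap|\ge1$ and $y'\in\Delta(x,p)$ read
\[
h\le a^2/2,\qquad h\le b^2/2+\ell\cos\omega_i,\qquad a^2+b^2\le\ell^2 .
\]
The convex function $r\mapsto|y'+re-x|^2$ is at most $4$ at $r=0$, and equals $d_i^2>4$ at $r=|y'v|<2$. It is thus larger still at $r=2$. Using the first condition once and the second three times, we find
\[
d_i^2<4+a^2+4h\le4+\tfrac32(a^2+b^2)+3\ell\cos\omega_i\le4+\ell\bigl(\tfrac32\ell+3\cos\omega_i\bigr).
\]
The last bracket must be positive, so $\ell\le2$ gives $d_i^2<10+6\cos\omega_i$. That is, $\omega_i<90^\circ-\alpha_i$.

The angle $\omega_i$ is an exterior angle of the triangle $xov$. Also $\angle xvo=\angle xvy\ge\tau_{i+1}$, by the choice of $p_{i+1}$. With $\psi_i=\angle pxv$ we conclude that
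\begin{equation}\label{eq:local}
\psi_i+\tau_{i+1}\le\omega_i<90^\circ-\alpha_i .
\end{equation}

\emph{Step 3: the side of $xp$ that faces away from $v$ borders the unbounded face.} It suffices to show that no edge of $\Pi$ meets the open segment $Ao$. Suppose an edge $qp'$ does, where $q$ is a terminal. This edge avoids $A$ and has its ends outside $\D_1(A)$. So it is not collinear with $Av$, and in particular $q\ne v$. The smaller cap that it cuts from $\cD_1(A)$ contains $y'$. By (P2), $y'\in\Delta(q,p')\subseteq\cD_2(q)$, and (G1) forces $q=x$.

Now $\Delta(x,p')$ meets the aura of $v$, and the angle $p'xv$ contains $o$. So this angle contains a ray of $\cone(x,u)$. But $p'\ne p$, so $p'$ belongs to a pair other than $\{x,u\}$. This contradicts Lemma~\ref{lem:cones}.

\emph{Step 4: the angle sum.} By Steps 1 and 3, the path $q_{i-1}p_iq_i$ has a bounded face on exactly one side, namely the side of $q_ip_i$ toward $q_{i+1}$. Rotate a ray about $q_i$, starting at $p_i$ and turning to that side. By Lemma~\ref{lem:cones} and (G3), the first edge it meets is $q_ip_{i+1}$. So the boundary walk of that face continues along $q_ip_{i+1}q_{i+1}$. Since this path also has only one bounded side, the argument repeats with the same face.

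Hence $p_0q_0p_1q_1\cdots$ is the boundary walk of a bounded face, and its $2k$ interior angles sum to $(2k-2)\cdot180^\circ$. From the triangle $q_ip_{i+1}q_{i+1}$ we see that the interior angles at $q_i$ and $p_{i+1}$ add up to $180^\circ+\psi_i\pm\tau_{i+1}$. The sign depends on the side of $q_iq_{i+1}$ on which $p_{i+1}$ lies. Summing~\eqref{eq:local} gives $(k-2)\cdot180^\circ<k\cdot90^\circ-\sum_i\alpha_i$.
\end{proof}

\begin{lemma}\label{lem:nocycle}
If~\eqref{eq:main} holds, then there is no guard cycle.
\end{lemma}
\begin{proof}
Suppose there is one. If $\beta\ge\sqrt{10}$, then all $\alpha_i\ge0$. Since $k\ge4$, this contradicts Lemma~\ref{lem:angles}.

Now let $\beta\ge3$ and $\mu\ge2\sqrt5$. Then $\sin\alpha_i\ge-\frac16$, so $\alpha_i>-10^\circ$. Lemma~\ref{lem:angles} gives $80k<360$. Hence $k=4$ and $\sum_i\alpha_i<0$. We may assume that $\alpha_0+\alpha_2<0$. Write $\alpha_0=-\sigma+\delta$ and $\alpha_2=-\sigma-\delta$, where $0<\sin\sigma\le\frac16$ and $|\delta|<10^\circ$. Since $\alpha_1+\alpha_3<2\sigma$, the sum-to-product formula gives $\sin\alpha_1+\sin\alpha_3<2\sin\sigma$. Therefore
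\[
\sum_id_i^2=40+6\sum_i\sin\alpha_i<40+12\sin\sigma\,(1-\cos\delta)\le40+2\sin^2\delta .
\]
On the other hand, $d_0^2-d_2^2=12\cos\sigma\sin\delta$ and $d_0+d_2\le8$, so
\[
|q_0-q_1+q_2-q_3|^2\ge(d_0-d_2)^2\ge\tfrac94\cdot\tfrac{35}{36}\sin^2\delta\ge2\sin^2\delta .
\]
Euler's identity for quadrilaterals now yields
\[
|q_0q_2|^2+|q_1q_3|^2=\sum_id_i^2-|q_0-q_1+q_2-q_3|^2<40 .
\]
Each diagonal joins two different terminals of the same color, so this contradicts $\mu^2\ge20$.
\end{proof}

\subsection{The algorithm}

We turn the order of Lemma~\ref{lem:order} into a schedule. The argument is the lexicographic bottleneck exchange of Turpin et al.~\cite{TMMK}, with $\prec$ in place of path length.

\begin{lemma}\label{lem:schedule}
Suppose there is no guard cycle. Let $S'\subseteq S$ and $T'\subseteq T$, and let $E$ consist either of all pairs or of all near pairs between $S'$ and $T'$. Suppose $E$ contains a perfect matching. Then, in the absence of other robots, there is a monotone plan from $S'$ to $T'$ along paths $\gamma_{st}$ with $st\in E$. Given $\prec$, its sequence of pairs can be found in $O(|E|^2)$ time.
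\end{lemma}
\begin{proof}
Give the $j$th pair of $E$ the weight $2^j$, and let $\{s_it_i\}$ be the perfect matching of minimum weight. To find it, scan $E$ downward and delete each pair whose deletion leaves a perfect matching. This takes at most one augmenting-path search per pair.

For $i\ne j$, draw an arc $i\to j$ if $s_it_j\in E$ and $s_it_j$ precedes at least one of $s_it_i$ and $s_jt_j$. Suppose there is a directed cycle, and replace its pairs $s_it_i$ by the pairs $s_it_j$ of its arcs. Every new pair precedes the heaviest removed pair, so the weight decreases. This is impossible, and so the digraph is acyclic.

Move the robots along the paths $\gamma_{s_it_i}$ in topological order. By Lemma~\ref{lem:order}(i), if the aura of $s_i$ meets the path of robot $j\ne i$, then $i\to j$. So $s_i$ is vacated in time. If the aura of $t_j$ meets the path of robot $i\neq j$, then again $i\to j$. So $t_j$ is still empty when robot $i$ moves.
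\end{proof}

\begin{theorem}\label{thm:single}
Suppose all terminals of a $(\mu,\beta)$-separated instance lie in one component, and that~\eqref{eq:main} holds or $\mu\ge8/\sqrt3$. Then a plan with at most $2m$ moves can be computed in $O(n\log n+mn+m^2)$ time, and a monotone plan in $O(n\log n+mn+m^4)$ time. In both plans every move begins and ends at a terminal.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:nobeta} and~\ref{lem:nocycle} there is no guard cycle. Lemma~\ref{lem:schedule}, applied to all pairs, gives the monotone plan.

\emph{The faster plan.} Let $M$ be a maximum matching in the graph of near pairs. By K\H{o}nig's theorem, some vertex cover consists of exactly one end of each pair in $M$. Let $I$ be the set of terminals outside this cover. For different $x,x'\in I$, the set $U_x$ misses the aura of $x'$. Let $M_1$ consist of the pairs of $M$ whose target is in $I$, and let $M_2=M\setminus M_1$.

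In the first phase, apply Lemma~\ref{lem:schedule} to the terminals of $M_1$, using near pairs only. The other robots rest at starts in $I$, and by Lemma~\ref{lem:order}(ii) they are not in the way. Afterwards the robots occupy a set $X\subseteq I$. Symmetrically, a last phase on the terminals of $M_2$ leads from a set $Y\subseteq I$ to $T$. These two phases use $|M|\le m$ moves.

To get from $X$ to $Y$ we use a motion graph, as in~\cite{ABHS}. Two members of $I$ are adjacent if some path in $F$ joins them and meets no other aura of $I$. This graph is connected, because along any path in $F$ consecutively visited auras of $I$ belong to equal or adjacent terminals. Take a spanning tree and remove its leaves one at a time, as in~\cite{CDP}.
\begin{itemize}
\item If the leaf is in $Y\setminus X$, first fill it from the vertex of $X$ that is nearest in the tree. Then recurse without that robot and the leaf.
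\item If the leaf is in $X\setminus Y$, reserve the nearest vertex of $Y$ for its robot. Recurse on the other robots without the leaf, and make the reserved move last.
\item Otherwise discard the leaf, together with its robot if it has one.
\end{itemize}
This takes at most $m$ further moves and $O(m^2)$ time.

\emph{Implementation.} Compute $\F$ from the medial axis of $\W$ in $O(n\log n)$ time~\cite{Lee}. Overlay $\partial\F$ with the $2m$ aura circles, add the terminals as vertices, and form the vertical decomposition. The free space amid the walls and robots at $S$ has complexity $O(n+m)$ by~\cite{KLPS}, and likewise for $T$. Auras of one color are disjoint, and each circle meets $O(1)$ others. So the decomposition has size $O(n+m)$, and a plane sweep builds it in $O((n+m)\log(n+m))$ time.

Let $G$ be the graph of its free vertices and edges. Any set obtained from $F$ by intersecting with closed auras and removing open auras is a closed union of cells. A path between two vertices in such a set can therefore be found by an $O(n+m)$-time search in $G$. With $O(m)$ searches we find the near pairs, their guards, the motion graph, and a path for each move. There are $O(m)$ near pairs, so the matching and scheduling for the faster plan take $O(m^2)$ time.

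For the monotone plan, we may measure $\lambda(x,u)$ by the number of edges of a shortest path in $G$; the proof of Lemma~\ref{lem:order} is unchanged. Then $m$ breadth-first searches give all values of $\lambda$, and Lemma~\ref{lem:schedule} takes $O(m^4)$ time.
\end{proof}

\section{Multiple free space components}\label{sec:multi}

A robot can reach through a door and obstruct another component. As in~\cite{ABHS,BBB}, we solve the components one at a time in a suitable order. The lemmas of this section need only $\mu\ge4$ and $\beta\ge3$.

\begin{lemma}\label{lem:doors}
In $O(n\log n+mn+m^2)$ time we can find fewer than $m$ doors such that any two occupied components are separated by one of them, together with the side of each door on which each occupied component lies.
\end{lemma}
\begin{proof}
The medial axis of $\W$ is a tree of size $O(n)$. Moving a free point away from its nearest boundary point leads to the medial axis within $\F$~\cite{OY}. Do this for one terminal in each occupied component.

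The tree path between two of the resulting points leaves $\F$. So it contains a point $c$, interior to an edge, whose two nearest boundary points $A,B$ are at distance less than $1$ from $c$. The polyline $AcB$ cuts $\W$ in two. It meets the medial axis only at $c$, where the path crosses it. The triangle $AcB$ contains no free point, so the door $AB$ separates the components just as $c$ separates the tree. Repeat this while some two components are not yet separated. Each round takes $O(n+m)$ time and refines the partition of the components.
\end{proof}

Each side of a door $AB$ has a \emph{zone}, defined as follows. Let $C$ be the point on the opposite side of the line $AB$ with $|CA|=|CB|=2$. The zone consists of the points of the angle $ACB$ that lie beyond the line $AB$ and in $\D_3(C)$.

\begin{lemma}\label{lem:zones}
A zone contains at most one terminal. If both zones of a door contain a terminal, then the two terminals have different colors.
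\end{lemma}
\begin{proof}
Since $\angle ACB<60^\circ$, any two points of a zone are less than $3$ apart. Let $M$ be the midpoint of $AB$, so that $|CM|>\sqrt3$. For $z$ in the zone, $Cz$ meets $AB$ at some distance $s<1$ from $M$. Then $|zM|<s+3-\sqrt{3+s^2}<2$. So any two points in the zones of one door are less than $4$ apart.
\end{proof}

Call a path \emph{smooth} if it has a continuous unit tangent and consists of finitely many segments and circular arcs of radius at least $1$. A shortest path for one robot amid the walls and resting robots is smooth: it consists of segments and arcs of radius $1$ or $2$, joined tangentially (see, e.g., \cite{Chew}).

\begin{lemma}\label{lem:interfere}
Let $\gamma$ be a smooth path between two terminals in a component $F$. Let $z\notin F$ be a terminal whose aura meets $\gamma$. Then for every door separating $z$ from $F$, the terminal $z$ lies in the zone on its own side.
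\end{lemma}
\begin{proof}
Take $y\in\gamma$ with $|yz|<2$. By (P1), $yz$ crosses the door $AB$. Let $C$ be the point that defines the zone on the side of $z$. Let $R$ be the triangle $ABC$ minus $\cD_1(C)$.

We first show that $y\notin R$. The free points of $R$ avoid the unit discs about $A$, $B$ and $C$. They therefore lie in the triangle spanned by the midpoints of the sides of $ABC$, which has diameter $1$. Suppose $y\in R$. Then $R$ contains no terminal, as such a terminal would be at distance less than $3$ from $z$. The only free points of $\partial R$ lie on the unit circle about $C$. So $\gamma$ has a subpath that runs through $R$ and has both ends on that circle.

Take $C$ as the origin, with $AB$ horizontal and above it. Along the subpath, the function $(\xi_1,\xi_2)\mapsto\xi_2-\sqrt{1-\xi_1^2}$ is zero at the ends and positive in between. At a maximum, $\gamma$ is tangent to an upward translate of the unit circle. Locally, a smooth path does not enter an open unit disc tangent to it. Hence the function is constant near each maximum. It is then constant on the whole subpath, a contradiction.

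Let $\zeta$ be the short arc from $A$ to $B$ on the circle of radius $2$ about $C$. For a point outside the angle $ACB$, the nearest point of $\zeta$ is $A$ or $B$. So free points outside the angle are at distance at least $1$ from $\zeta$. If $y$ lies in the angle, then it lies in the triangle, and hence in $\cD_1(C)$. In either case $y$ is at distance at least $1$ from $\zeta$.

Suppose $z$ is not in the zone. Then it lies outside the angle or outside $\D_3(C)$, so it too is at distance at least $1$ from $\zeta$. The segment from $y$ to $z$ enters the region between $AB$ and $\zeta$ through $AB$, and must leave it through $\zeta$. This gives $|yz|\ge2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Every balanced $(\mu,\beta)$-separated instance of unit-disc robots in a simple polygon has a solution if and only if
\[
(\mu\ge4\ \text{ and }\ \beta\ge\sqrt{10})\qquad\text{or}\qquad(\mu\ge2\sqrt5\ \text{ and }\ \beta\ge3).
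\]
Under this condition, a plan with at most $2m$ moves can be computed in $O(n\log n+mn+m^2)$ time, and a monotone plan can be computed in $O(n\log n+mn+m^4)$ time.
\end{theorem}
\begin{proof}
If the condition fails, then $\mu<4$, or $\beta<3$, or both $\mu<2\sqrt5$ and $\beta<\sqrt{10}$. Lemma~\ref{lem:old} or Lemma~\ref{lem:pin} gives an unsolvable instance.

Suppose the condition holds. Apply Theorem~\ref{thm:single} to each occupied component $F$ on its own. Replace the path of each move by a shortest path with the same ends that avoids the resting robots of $F$. All paths are now smooth and join terminals.

For each door of Lemma~\ref{lem:doors}, call one side \emph{early} and the other \emph{late}. Do this so that a zone containing a start is on the early side, and a zone containing a target is on the late side. Lemma~\ref{lem:zones} shows that this is possible. The \emph{rank} of a component is the number of doors for which it lies on the late side. Execute the plans of the components in order of nondecreasing rank.

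Suppose a path in $F$ meets the aura of a terminal $z$ in another component $F'$. If $z$ is a start, then by Lemma~\ref{lem:interfere} the component $F'$ is on the early side of every chosen door that separates it from $F$. There is at least one such door, and all other doors contribute equally to the two ranks. So $F'$ has smaller rank, and $z$ has been vacated before $F$ is processed. If $z$ is a target, then in the same way $F'$ has larger rank, and $z$ is still empty. Thus no collision occurs.

The algorithm need not compute shortest paths. The argument above shows that each scheduled move has a path that avoids all resting robots, and one search in the graph $G$ finds such a path. We build $G$ once for all components and make $O(m)$ searches in total. The time bounds follow from those in Theorem~\ref{thm:single} and Lemma~\ref{lem:doors}.
\end{proof}

\section{Conclusion}

We have determined all separation bounds that guarantee a solution for unlabeled unit discs in a simple polygon. There are two minimal pairs, $(4,\sqrt{10})$ and $(2\sqrt5,3)$. Whenever the guarantee fails, it already fails for two robots. Whenever it holds, one move per robot is enough.

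For instances with connected free space, Lemma~\ref{lem:pin} and Theorem~\ref{thm:single} leave a gap. The threshold for $\mu$ above which no bichromatic separation is needed lies between $2\sqrt5\approx4.472$ and $8/\sqrt3\approx4.619$, and we do not know its value. We also leave open whether a monotone plan can be found in $O(n\log n+mn+m^2)$ time, and whether solvability can be decided in polynomial time when $\mu=4$ and $\beta<\sqrt{10}$.

\end{document}
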